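\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\DeclareMathOperator{\ch}{ch}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A $k$-choosable Graph that is Not $((2+\varepsilon)k:2)$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Hu and Sereni showed that an $(a:b)$-choosable graph need not be
$(am:bm)$-choosable. We show that the implication fails even asymptotically:
for every $m\ge2$ there is $\varepsilon>0$ such that, whenever $a/b$ is large
enough, some $(a:b)$-choosable graph is not
$(\lceil(1+\varepsilon)am\rceil:bm)$-choosable. In particular, the strong
fractional choice number of a $k$-choosable graph can be $k+\Omega(k)$, where the
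best previous bound was $k+\Omega(\sqrt k)$.
\end{abstract}

If a graph can be colored with $k$ colors, then $km$ colors suffice to give $m$
colors to each vertex, with no color shared by two neighbors. Erd\H{o}s, Rubin
and Taylor~\cite{ERT} asked whether list colorings can be multiplied in the same
way. It is now known that they cannot. However, in the counterexamples found so
far, the excess that has been established is negligible compared to the size of
the lists as $k$ grows. We construct graphs for which it is a fixed proportion of
that size. We begin with the definitions.

\paragraph{Set coloring from lists.} Let $L$ be a \emph{list assignment} for a
graph $G$, that is, a choice of a finite set $L(v)$ of colors for each vertex
$v$. An \emph{$(L:b)$-coloring} $\varphi$ selects a $b$-element set
$\varphi(v)\subseteq L(v)$ at each vertex so that neighbors receive disjoint
sets. For $X\subseteq V(G)$ we write $\varphi(X)=\bigcup_{v\in X}\varphi(v)$.
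The graph is \emph{$(a:b)$-choosable} if it has an $(L:b)$-coloring whenever all
lists have size $a$, and \emph{$k$-choosable} if it is $(k:1)$-choosable.

The \emph{strong fractional choice number} $\ch^s_f(G)$, introduced by
Zhu~\cite{Zhu}, is the infimum of the reals $r$ such that $G$ is
$(a:b)$-choosable whenever $a/b\ge r$. Let $F(k)$ be the supremum of
$\ch^s_f(G)$ over all $k$-choosable graphs $G$.

\paragraph{Questions and results.} The $(am:bm)$-conjecture, which originates
in~\cite{ERT}, asserted that $(a:b)$-choosability implies
$(am:bm)$-choosability. It would give $F(k)=k$. Tuza and Voigt~\cite{TV} proved
it for $(a,b)=(2,1)$, and Dvo\v{r}\'ak, Hu and Sereni~\cite{DHS} refuted it with
a $4$-choosable graph that is not $(8:2)$-choosable. Recently, Hu and
Li~\cite{HL} and Gu and Xu~\cite{GX} independently found counterexamples for
$(a,b)=(3,1)$ and proved that $F(k)>k$ for all $k\ge3$.

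Hu and Li asked for the order of growth of $F(k)-k$. They showed that this
difference is at least $1/8$ for $k\ge3$, and is $\Omega(\log k/\log\log k)$. The
strongest bounds so far are the following, the upper one being a consequence of
a theorem of Saxton and Thomason~\cite{ST}.

\begin{theorem}[Gu \& Xu, 2026]\label{thm-GX}
There is $C>0$ such that for every large $k$, some $k$-choosable graph is not
$(2k+\lceil C\sqrt k\rceil:2)$-choosable. Moreover,
$k+\Omega(\sqrt k)\le F(k)\le 2^{(1+o(1))k}$.
\end{theorem}

For general $b$, Hu and Li~\cite{HL} obtained an $(a:b)$-choosable graph that is
not $(am+t:bm)$-choosable provided that $a\ge(6mx)^{x+3}$, where
$x=4b+\lceil 2(t+2b)/(m-1)\rceil$. Thus their excess $t$ is sublogarithmic in
$a$, and $a$ has to be superexponential in $b$.

These results leave room for an asymptotic form of the conjecture, in which
lists of size $(1+o(1))am$ would suffice as $a/b\to\infty$. We disprove it, for
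all multiplicities. The multiplier $m$ does not need to be an integer.

\begin{theorem}\label{thm-main}
For every rational $m>1$ there exists $\varepsilon>0$ with the following
property. If $a$, $b$ and $bm$ are positive integers and $a\ge b/\varepsilon$,
then there is a graph with at most $2^{a/\varepsilon}$ vertices that is
$(a:b)$-choosable, but not $(\lceil(1+\varepsilon)am\rceil:bm)$-choosable.
\end{theorem}

Taking $b=1$ and $m=2$, and using $F(k)\ge k+1/8$ for the finitely many remaining
values of $k$, we obtain the following.

\begin{corollary}\label{cor-F}
There exists $\varepsilon>0$ such that $F(k)\ge(1+\varepsilon)k$ for every $k\ge3$.
\end{corollary}

For $b=1$, the order of the excess in Theorem~\ref{thm-main} is optimal among
graphs with $2^{O(a)}$ vertices, and no graph with $2^{o(a)}$ vertices attains it;
see Proposition~\ref{prop-upper}.

The construction has two parts. The first consists of exponentially many gadgets,
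at least one of which can be colored with room to spare when the lists are short.
As in~\cite{HL,GX}, the room is found because a certain set system can be realized
by long lists but not by short ones, which lets non-adjacent vertices share
colors. The second part carries this room to a single place. Passing such
information along a chain of cliques is an idea from~\cite{DHS}, but once the
lists have additional colors, every link of the chain adds an error. The main new
ingredient is Lemma~\ref{lemma-or}, which merges two gadgets without any increase
of the error, and can therefore be iterated indefinitely.

\paragraph{Gadgets and lemmas.} Fix $m>1$, and let $h$ be the binary entropy
function. Choose, in this order, an integer $\sigma\ge320$, a number
$\eta\le1/6$ that is the reciprocal of a positive integer, and an integer
$\rho\ge2\sigma^2$, so that
\begin{equation}\label{eq-const}
h(160/\sigma)<1-\frac1m,\qquad
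(2/\eta)^{22\eta m}\le e^{1/10},\qquad
\Bigl(\frac{4}{\rho+2}\Bigr)^{\eta/2}\le\frac12 .
\end{equation}
Let $M\ge2/\eta$ be a multiple of $1/\eta$ that is sufficiently large in terms of
these constants. Neither the constants, nor the lower bound on $M$, nor the
constants hidden in the notation $O(\cdot)$ depend on $b$. Define the integers
\[
d=bm,\qquad u=bM,\qquad w=dM=mu,\qquad t=\eta w .
\]
Note that $u\ge M$ and $b\le\eta u/2\le u/4$.

A \emph{gadget} is a graph $G$ equipped with a function $f\colon V(G)\to\mathbb N$
and a list assignment $L_0$ such that $|L_0(v)|=df(v)+t$ for every vertex $v$. A
list assignment $L$ for $G$ is \emph{short} if $|L(v)|=bf(v)$ for every $v$. Our
goal is a gadget with $f=O(M)$ that has an $(L:b)$-coloring for every short $L$,
but has no $(L_0:d)$-coloring.

Fix a set $E$ of $t$ colors. An \emph{$(s,\ell)$-block with palette $\Lambda$} is a
clique of $sM$ vertices, each with $f(v)=\ell M$ and $L_0(v)=\Lambda\cup E$, where
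$\Lambda$ is a set of $\ell w$ colors disjoint from $E$. Such a block uses exactly
$sw$ colors in an $(L_0:d)$-coloring. If $L$ is short, then the block has lists of
size $\ell u$ and uses exactly $su$ colors in an $(L:b)$-coloring; it can be colored
greedily as soon as each of its vertices has $su$ available colors. To \emph{join}
two blocks is to add all edges between them. Sets of colors described as \emph{new}
are disjoint from each other and from all colors introduced earlier.

The set system that we need is given by the Gilbert--Varshamov argument.

\begin{lemma}\label{lemma-code}
Let $n=2^{2\sigma^2u}+1$ and let $\Omega$ be a set of size $2\sigma^2w$. There are
subsets $\Omega_1,\dotsc,\Omega_n$ of $\Omega$, each of size $\sigma^2w$, such that
$|\Omega_i\setminus\Omega_j|\ge160\sigma w$ whenever $i\ne j$.
\end{lemma}
\begin{proof}
Let $N=|\Omega|$. At least $2^N/(N+1)$ subsets of $\Omega$ have size $N/2$. Select
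such sets one at a time, each time discarding those whose symmetric difference with
the selected set has size less than $320\sigma w=160N/\sigma$. One step discards at
most $2^{h(160/\sigma)N}$ sets. By~\eqref{eq-const} and since $M$ is large, the
number of steps exceeds $2^{N/m}=n-1$.
\end{proof}

Take such sets with $\Omega\cap E=\varnothing$, and for each ordered pair of distinct
indices $i,j$, fix a set $\Omega_{i,j}\subseteq\Omega_i\setminus\Omega_j$ of size
$160\sigma w$. The \emph{base} $H$ is the gadget formed by
\begin{itemize}
\item a $(\sigma,2\sigma^2)$-block $A$ with palette $\Omega$;
\item for each $i$, a $(\sigma,\sigma^2)$-block $A_i$ with palette $\Omega_i$, joined to $A$; and
\item for all $i\ne j$, a $(\sigma,160\sigma)$-block $A_{i,j}$ with palette
$\Omega_{i,j}$, joined to $A_i$.
\end{itemize}

Consider a gadget $G$ that contains $H$ as an induced subgraph, with the same $f$ and
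$L_0$. Let $Z$ be an $(s,\ell)$-block of $G-V(H)$ with $2\le s\le\rho$, and let $S$ be
a set of $w$ colors from its palette. We call $G$ a \emph{switch with output $(Z,S)$}
if both of the following hold.
\begin{itemize}
\item[(i)] For every short $L$, every $(L:b)$-coloring of $H$ extends to an
$(L:b)$-coloring of $G$.
\item[(ii)] Every $(L_0:d)$-coloring $\varphi$ of $G$ satisfies
$|S\setminus\varphi(Z)|\le4t$.
\end{itemize}
Given a short $L$, an $(L:b)$-coloring $\psi$ of $H$ \emph{relaxes} the switch if for
every set $T$ of at most $u$ colors, $\psi$ extends to an $(L:b)$-coloring of $G$ that
uses no color of $T$ on $Z$.

\begin{lemma}\label{lemma-tests}
Consider the gadget $G_0$ obtained from $H$ as follows. For each pair $(P,Q)$ of one of
the forms
\[
(A,A_i),\qquad (A_i,A_{i,j}),\qquad (A_j,A_{i,j}),
\]
let $\Lambda$ be the union of the palettes of $P$ and $Q$, let $\ell=|\Lambda|/w$, and
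let $S_{P,Q}$ be a new set of $w$ colors. Add an $(\ell+1-2\sigma,\ell+1)$-block
$Z_{P,Q}$ with palette $\Lambda\cup S_{P,Q}$, and join it to $P$ and to $Q$. Then
$V(H)\cup Z_{P,Q}$ induces a switch with output $(Z_{P,Q},S_{P,Q})$. Furthermore, for
every short list assignment $L$ for $G_0$, some $(L:b)$-coloring of $H$ relaxes at
least one of these switches.
\end{lemma}
\begin{proof}
When the pair $(P,Q)$ is understood, write $Z=Z_{P,Q}$, $S=S_{P,Q}$ and
$s=\ell+1-2\sigma$. For the three forms, $\ell$ equals $2\sigma^2$, $\sigma^2$ and
$\sigma^2+160\sigma$, respectively, so $2\sigma\le s\le\rho$. Condition~(i) holds
because $Z$ can be colored greedily. If $\varphi$ is an $(L_0:d)$-coloring, then
$\varphi(P)\cap\varphi(Q)\subseteq E$, since $P$ and $Q$ are joined or have disjoint
palettes. Hence $P\cup Q\cup Z$ uses at least $(\ell+1)w-t$ of the $(\ell+1)w+t$ colors
in $\Lambda\cup S\cup E$. No color of $S$ can appear on $P\cup Q$, so
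$|S\setminus\varphi(Z)|\le2t$ and~(ii) holds.

Let now $L$ be short, and suppose for a contradiction that no $(L:b)$-coloring of $H$
relaxes any of the switches. For each pair $(P,Q)$, any $(L:b)$-coloring of a subset of
$P\cup Q$ extends to $H$. Indeed, we can complete $P$ and $Q$ and then treat the other
blocks, starting with $A$, continuing with the blocks $A_i$ and ending with the blocks
$A_{i,j}$. Each block is joined to at most three earlier ones, and all lists have size at
least $4\sigma u$.

Given an $(L:b)$-coloring $\psi$ of $H$, the \emph{saving} of a vertex $z\in Z$ is
$2\sigma u-|L(z)\cap\psi(P\cup Q)|$. It lies between $0$ and $2\sigma u$, and the number
of colors available at $z$ is $su$ plus the saving. If $M$ vertices of $Z$ had saving at
least $u$, then after deleting any $u$ colors we could color $Z$ greedily, leaving these
$M$ vertices for last, and $\psi$ would relax the switch. Consequently,
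\begin{equation}\label{eq-saving}
\text{for every $\psi$ and every $(P,Q)$, fewer than $M$ vertices of $Z$ have saving at least $u$.}
\end{equation}
As $|Z|\ge2\sigma M$, the average saving on $Z$ is then less than $2u$.

For non-empty sets of vertices $X$ and $Y$, let
\[
\delta(X,Y)=\frac1{|X||Y|}\sum_{x\in X}\sum_{y\in Y}\frac{|L(x)\setminus L(y)|}{\sigma u},
\]
where we identify a vertex with the corresponding singleton. This function satisfies the
triangle inequality $\delta(X,Y)\le\delta(X,W)+\delta(W,Y)$. Moreover, if the lists have
size $\alpha$ on $X$ and size $\beta$ on $Y$, then
$\delta(X,Y)-\delta(Y,X)=(\alpha-\beta)/(\sigma u)$.

We claim that $\delta(X,Z)<5$ for $X\in\{P,Q\}$. Define the weight of a color to be the
proportion of vertices of $Z$ whose list does not contain it, so that $L(x)$ has total
weight $\sigma u\,\delta(x,Z)$. Color the vertices $x\in X$ one by one, giving to each the
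$b$ heaviest colors of $L(x)$ not used so far. At each step there are at most $2\sigma^2u$
unused colors in $L(x)$, and their total weight is at least $\sigma u(\delta(x,Z)-1)$.
Thus $x$ receives weight at least $b(\delta(x,Z)-1)/(2\sigma)$. Extend the result to a
coloring $\psi$ of $H$. Summing over the $\sigma M$ vertices of $X$ shows that $\psi(X)$
has weight at least $u(\delta(X,Z)-1)/2$. On the other hand, the saving of $z\in Z$ is at
least $|\psi(X)\setminus L(z)|$, so the weight of $\psi(X)$ is at most the average saving,
which is less than $2u$. The claim follows.

For pairs of the first two forms, $\delta(Z,P)=\delta(P,Z)+1/\sigma<6$. The triangle
inequality through $Z$ therefore gives, for all $i\neq j$,
\[
\delta(A,A),\quad\delta(A_i,A),\quad\delta(A_i,A_i),\quad\delta(A_{i,j},A_i)\ \le\ 11 .
\]
By averaging, there is $y\in A$ with $\delta(A,y)\le11$. Then $\delta(A_i,y)\le22$, and by
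averaging again, each $A_i$ contains a vertex $x_i$ with
$\delta(A_i,x_i)+\delta(x_i,y)\le33$. Since $n>2^{|L(y)|}$, there are distinct $i$ and $j$
such that $L(x_i)\cap L(y)=L(x_j)\cap L(y)$. For these indices
$\delta(x_i,x_j)\le\delta(x_i,y)$. As $\delta(x_j,A_j)=\delta(A_j,x_j)$, we obtain
\[
\delta(A_{i,j},A_j)\le\delta(A_{i,j},A_i)+\bigl(\delta(A_i,x_i)+\delta(x_i,x_j)\bigr)
+\delta(x_j,A_j)\le11+33+33=77 .
\]
Considering a random bijection, we find a pairing of the vertices $x\in A_{i,j}$ with the
vertices $x'\in A_j$ for which the average of $|L(x)\setminus L(x')|$ is at most
$77\sigma u$. At least half of the $\sigma M$ pairs satisfy
$|L(x)\setminus L(x')|\le154\sigma u$, and hence $|L(x)\cap L(x')|\ge6\sigma u\ge u$. The
blocks $A_{i,j}$ and $A_j$ are not joined. We can thus take $M$ such pairs and give both
vertices of each pair the same $b$ colors, using disjoint sets for different pairs. Extend
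this to a coloring $\psi$ of $H$. Then $|\psi(A_j\cup A_{i,j})|\le(2\sigma-1)u$, so every
vertex of $Z_{A_j,A_{i,j}}$ has saving at least $u$. This contradicts~\eqref{eq-saving}.
\end{proof}

We now merge two switches into one. Their errors initially add up, but a large family of
vertices, called guards, forces the sum to be divided among four blocks, and only the
smallest share reaches the output. For short lists, the guards are handled by splitting the
colors at random, as in the classical bound for complete bipartite graphs~\cite{ERT,Alon}.
We use Hoeffding's inequality~\cite{Hoe}: a binomial variable with $N$ trials exceeds its
mean by at least $x>0$ with probability at most $e^{-2x^2/N}$, and the same bound holds for
the lower tail.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=1pt,minimum size=19pt},font=\footnotesize,thick]
\node[rectangle,inner sep=5pt] (g) at (5,0) {guards};
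\node (Z) at (9,0) {$Z$};
\foreach \i/\s in {1/1,2/-1}{
  \node (Z\i) at (0,0.6*\s) {$Z_{\i}$};
  \node (Y\i) at (1.5,0.6*\s) {$Y_{\i}$};
  \node (V\i) at (2.25,1.5*\s) {$V_{\i}$};
  \node (D\i) at (3,0.6*\s) {$D_{\i}$};
  \draw (Z\i)--(Y\i)--(V\i)--(D\i)--(Y\i);
  \draw (D\i)--(g);}
\foreach \j in {1,...,4}{
  \node (X\j) at (7,2.25-0.9*\j) {$X_{\j}$};
  \draw (g)--(X\j)--(Z);}
\end{tikzpicture}
\caption{The construction in Lemma~\ref{lemma-or}. Circles are blocks, the guards form an
independent set, and each line stands for a complete bipartite graph.}\label{fig-or}
\end{figure}

\begin{lemma}\label{lemma-or}
Let $G_1$ and $G_2$ be switches that intersect exactly in $H$, with outputs $(Z_1,S_1)$ and
$(Z_2,S_2)$, and let $s_i=|Z_i|/M$. For $i\in\{1,2\}$ and $j\in\{1,\dotsc,4\}$, take new sets
of colors with
\[
|F_i|=s_iw,\qquad |R_i|=|S|=w,\qquad |C|=\rho w,\qquad |O_j|=3w,
\]
and let $R=R_1\cup R_2$ and $O=O_1\cup\dots\cup O_4$. Consider the gadget $G$, shown in
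Figure~\ref{fig-or}, obtained by adding to $G_1\cup G_2$
\begin{itemize}
\item for each $i$, a $(1,s_i+1)$-block $Y_i$ with palette $F_i\cup S_i$, an
$(s_i-1,s_i)$-block $V_i$ with palette $F_i$, and a $(1,s_i+1)$-block $D_i$ with palette
$F_i\cup R_i$, where these three blocks are pairwise joined and $Y_i$ is joined to $Z_i$;
\item a $(\rho,\rho+1)$-block $Z$ with palette $C\cup S$, and for each $j$ a
$(1,\rho+3)$-block $X_j$ with palette $C\cup O_j$, joined to $Z$; and
\item for all $R'\subseteq R$ and $O'\subseteq O$ with $|R'|=10t$ and $|O'|=12t$, a
\emph{guard} $g$ adjacent to all vertices of $D_1,D_2,X_1,\dotsc,X_4$, with
$f(g)=(2+\eta)M$ and $L_0(g)=(R\setminus R')\cup O'$.
\end{itemize}
Then $G$ is a switch with output $(Z,S)$. Furthermore, for every short $L$, each
$(L:b)$-coloring of $H$ that relaxes $G_1$ or $G_2$ also relaxes $G$.
\end{lemma}
\begin{proof}
For a guard $g$ we have $|L_0(g)|=2w+2t=df(g)+t$, so $G$ is a gadget. By~\eqref{eq-const},
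the number of guards added is
\begin{equation}\label{eq-guards}
\binom{2w}{10t}\binom{12w}{12t}\le\binom{14w}{22t}
\le\Bigl(\frac{14e}{22\eta}\Bigr)^{22\eta mu}\le e^{u/10}.
\end{equation}

Let $L$ be short and let $\psi$ be an $(L:b)$-coloring of $H$. We first verify~(i). For each
$i$, extend $\psi$ to $G_i$ and then greedily to $Y_i$, $V_i$ and $D_i$, in this order. For
each guard, mark $\eta u$ colors of its list that are not used on $D_1\cup D_2$. Let
$p=1/(\rho+2)$, and form a set $\Pi$ by including each color independently with probability
$p$. We require that
\begin{itemize}
\item every list on $Z$ has at most $u$ colors in $\Pi$;
\item every list on $X_1\cup\dots\cup X_4$ has at least $u$ colors in $\Pi$; and
\item every guard has at least $b$ marked colors outside $\Pi$.
\end{itemize}
The expected number of colors in $\Pi$ is $u-pu$ for a list on $Z$, and $u+pu$ for a list on
$X_j$. These lists have size at most $2u/p$, so each of the $(\rho+4)M$ requirements of the
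first two kinds fails with probability at most $e^{-p^3u}$. If the requirement for a guard
fails, then at least half of its marked colors belong to $\Pi$. By~\eqref{eq-const}, this has
probability at most $2^{\eta u}p^{\eta u/2}\le2^{-u}$. Since $u\ge M$ is large,
\[
(\rho+4)ue^{-p^3u}+e^{u/10}2^{-u}<1,
\]
and some $\Pi$ meets all the requirements. Color $X_1,\dotsc,X_4$ from $\Pi$, color $Z$ from
outside $\Pi$, and give each guard $b$ of its marked colors outside $\Pi$. This proves~(i).

Assume next that $\psi$ relaxes one of the two switches, say $G_1$, and let $T$ be a set of at
most $u$ colors. Starting again from $\psi$, extend it to $G_2$, $Y_2$, $V_2$ and $D_2$ as
before, and color $Z$ greedily without using $T$. At each vertex of $X_1\cup\dots\cup X_4$,
mark $3u$ colors of its list that are not used on $Z$. At each vertex of $D_1$, mark any $3u$
colors of its list, which is possible as $s_1\ge2$. At each guard, mark $u$ colors of its list
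that are not used on $D_2$. This time, include each color in $\Pi$ with probability $1/2$. A
vertex of $D_1\cup X_1\cup\dots\cup X_4$ has fewer than $u$ marked colors in $\Pi$ with
probability at most $e^{-u/6}$. As $b\le u/4$, a guard has fewer than $b$ marked colors
outside $\Pi$ with probability at most $e^{-u/8}$. Since
\[
5ue^{-u/6}+e^{u/10}e^{-u/8}<1,
\]
we can choose $\Pi$ so that none of these events occurs. Color $D_1,X_1,\dotsc,X_4$ with marked
colors in $\Pi$, and the guards with marked colors outside $\Pi$. Then color $V_1$ and $Y_1$
greedily, in this order. Only $u$ colors appear on $Y_1$ and $\psi$ relaxes $G_1$, so $\psi$
extends to $G_1$ without using these colors on $Z_1$. We have obtained an $(L:b)$-coloring of
$G$ in which $Z$ avoids $T$. Hence $\psi$ relaxes $G$.

To verify~(ii), let $\varphi$ be an $(L_0:d)$-coloring of $G$. The clique $Y_i\cup V_i\cup D_i$
uses $(s_i+1)w$ colors. At most $s_iw+t$ of them belong to $F_i\cup E$. At most $4t$ belong to
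$S_i$, by~(ii) for $G_i$, because such colors can only appear on $Y_i$, which is joined to
$Z_i$. The remaining colors, at least $w-5t$ in number, belong to $R_i$ and appear on $D_i$.
Therefore $R\setminus\varphi(D_1\cup D_2)$ is contained in a set $R'\subseteq R$ of size $10t$.

If $\varphi(X_1\cup\dots\cup X_4)$ contained a set $O'\subseteq O$ of size $12t$, then the guard
corresponding to $R'$ and $O'$ would see its whole list on its neighbors. As the sets $O_j$ are
disjoint, it follows that some $X_j$ uses fewer than $3t$ colors of $O_j$. The clique
$Z\cup X_j$ uses $(\rho+1)w$ colors, of which at most $\rho w+4t$ belong to $C\cup E\cup O_j$.
The others belong to $S$ and appear on $Z$. Thus $|S\setminus\varphi(Z)|\le4t$.
\end{proof}

Combining the last two lemmas yields the gadget we were looking for. Let $K=\rho+3$.

\begin{lemma}\label{lemma-main}
There is a gadget $G_*$ with $2^{O(u)}$ vertices that has an $(L:b)$-coloring for every short
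$L$, but no $(L_0:d)$-coloring. Its function $f$ is bounded by $KM$ and takes at most $K+1$
values.
\end{lemma}
\begin{proof}
Lemma~\ref{lemma-tests} provides fewer than $2n^2$ switches, any two of which intersect exactly
in $H$. Merge them one after another using Lemma~\ref{lemma-or}, and let $(Z,S)$ be the output
of the resulting switch. Form $G_*$ by adding a $(1,1)$-block $Y$ with palette $S$, joined to
$Z$. The bound on the number of vertices follows from~\eqref{eq-guards} and $n=2^{O(u)}$. Every
value of $f$ is $(2+\eta)M$ or one of $M,2M,\dotsc,KM$.

Let $L$ be short. By Lemma~\ref{lemma-tests}, some coloring of $H$ relaxes one of the initial
switches, and by Lemma~\ref{lemma-or} it relaxes the final one. We can thus color $Y$ first,
and then color $G_*-Y$ so that $Z$ avoids the $u$ colors of $Y$.

In an $(L_0:d)$-coloring, condition~(ii) would leave at most $4t+|E|=5t<w$ colors for $Y$,
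which needs $w$ colors.
\end{proof}

\paragraph{The final graph.} It remains to equalize the sizes of the lists. We attach copies of
$G_*$ to a clique as in~\cite{DHS}, taking some care to keep the number of copies exponential.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\varepsilon\le\eta/(4K)$ be positive and sufficiently small in terms of $m$, and suppose
that $a\ge b/\varepsilon$. Let $k=\lfloor a/b\rfloor$, and let $M$ be the largest multiple of
$1/\eta$ such that $KM\le k$. As $a/b$ is large, $M\ge a/(2Kb)$ and $M$ is large enough for the
preceding lemmas. Let $G_*$ be the gadget of Lemma~\ref{lemma-main}, and let $c=dk+t$. Then
\[
c\ge am-bm+\frac{\eta am}{2K}\ge(1+\varepsilon)am,
\]
so it suffices to find an $(a:b)$-choosable graph of the stated size that is not
$(c:d)$-choosable.

Take a clique $J$ with vertices $r_1,\dotsc,r_k$, and let $L'$ assign the same set of $c$ new
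colors to all of them. For $v\in V(G_*)$, let $J_v=\{r_1,\dotsc,r_{k-f(v)}\}$. The
\emph{pattern} of an $(L':d)$-coloring $\psi$ of $J$ is the function $v\mapsto\psi(J_v)$ on
$V(G_*)$. There are at most $K+1$ different sets $J_v$, and hence at most $2^{c(K+1)}$
patterns. For each pattern $\pi$, add a copy $G_\pi$ of $G_*$. Make the copy of each vertex $v$
adjacent to all vertices of $J_v$, and let $L'$ assign to it the list $L_0(v)\cup\pi(v)$, which
has size $df(v)+t+d(k-f(v))=c$. Call the resulting graph $G$. Since $c\le2am$ and $u\le a$, it
has $2^{O(a)}$ vertices, which is at most $2^{a/\varepsilon}$ for small $\varepsilon$.

An $(L':d)$-coloring of $G$ would have some pattern $\pi$ on $J$, and would induce an
$(L_0:d)$-coloring of $G_\pi$. By Lemma~\ref{lemma-main} there is no such coloring, so $G$ is
not $(c:d)$-choosable.

Now let arbitrary lists of size $a\ge bk$ be given on $G$, and greedily choose $b$ colors for
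each vertex of $J$. Each copy of a vertex $v$ retains at least $a-b(k-f(v))\ge bf(v)$ available
colors. By Lemma~\ref{lemma-main}, the coloring extends to every $G_\pi$. Hence $G$ is
$(a:b)$-choosable.
\end{proof}

\paragraph{Concluding remarks.} The standard technique of partitioning the colors at
random~\cite{Alon} limits what graphs of a given size can achieve.

\begin{proposition}\label{prop-upper}
Let $G$ be a $k$-choosable graph with $N$ vertices, let $r$ and $s$ be positive integers, and
suppose that $q=N\exp\bigl(-s^2/(2k+2s)\bigr)$ is less than $1$. Then $G$ is
$((k+s)r:\lceil(1-q)r\rceil)$-choosable.
\end{proposition}
\begin{proof}
Given lists of size $(k+s)r$, put each color independently into one of $r$ classes, chosen
uniformly. The number of colors of a given list in a given class is binomial with mean $k+s$.
By Chernoff's bound, it is less than $k$ with probability at most $q/N$. Hence, for some
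outcome, at least $(1-q)r$ classes contain at least $k$ colors of every list. Each of these
classes provides a proper coloring of $G$ from the lists, and different classes use different
colors.
\end{proof}

Taking $s=\max(k,\lceil4\ln(2N)\rceil)$ gives $q\le1/2$, and thus
$\ch^s_f(G)\le2(k+s)=O(k+\log N)$. Together with Theorem~\ref{thm-main}, this shows that for
every sufficiently large constant $C$, the maximum of $\ch_f^s(G)-k$ over $k$-choosable graphs
with at most $2^{Ck}$ vertices is $\Theta(k)$. Taking instead $r=m$ and
$s=\lfloor\varepsilon k\rfloor$, we see that a $k$-choosable graph that is not
$(\lceil(1+\varepsilon)km\rceil:m)$-choosable must have $q\ge1/m$, and therefore
$2^{\Omega(k)}$ vertices.

Without a restriction on the number of vertices, we do not determine the order of $F(k)-k$: it
is at least linear by Corollary~\ref{cor-F}, while the upper bound remains that of
Theorem~\ref{thm-GX}. In particular, it is open whether there is a constant $C$ such that every
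$k$-choosable graph is $(Ck:2)$-choosable. Our value of $\varepsilon$ is very small and tends to
$0$ as $m$ grows, and it would also be interesting to know whether a single $\varepsilon$ can
serve all integers $m\ge2$.

\begin{thebibliography}{9}
\bibitem{Alon} N.~Alon, \emph{Choice numbers of graphs: a probabilistic approach}, Combin.
Probab. Comput. \textbf{1} (1992), 107--114.
\bibitem{DHS} Z.~Dvo\v{r}\'ak, X.~Hu and J.-S.~Sereni, \emph{A $4$-choosable graph that is not
$(8:2)$-choosable}, Adv. Comb. (2019), Paper No.~5.
\bibitem{ERT} P.~Erd\H{o}s, A.~L.~Rubin and H.~Taylor, \emph{Choosability in graphs}, Congr.
Numer. \textbf{26} (1980), 125--157.
\bibitem{GX} Y.~Gu and R.~Xu, \emph{The strong fractional choice number can exceed the choice
number by an arbitrarily large amount}, arXiv:2611.03236 (2026).
\bibitem{Hoe} W.~Hoeffding, \emph{Probability inequalities for sums of bounded random
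variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.
\bibitem{HL} X.~Hu and J.~Li, \emph{Counterexamples to relaxed multiplication in list
coloring}, arXiv:2611.03151 (2026).
\bibitem{ST} D.~Saxton and A.~Thomason, \emph{Hypergraph containers}, Invent. Math.
\textbf{201} (2015), 925--992.
\bibitem{TV} Zs.~Tuza and M.~Voigt, \emph{Every $2$-choosable graph is $(2m,m)$-choosable},
J. Graph Theory \textbf{22} (1996), 245--252.
\bibitem{Zhu} X.~Zhu, \emph{Multiple list colouring of planar graphs}, J. Combin. Theory
Ser.~B \textbf{122} (2017), 794--799.
\end{thebibliography}

\end{document}
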